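# The sharp exit time of concentrated vortices for the Euler and gSQG equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donati showed that vorticity concentrated within distance $\varepsilon$ of certain unstable point-vortex equilibria can leave their $\varepsilon^\beta$-neighbourhood in time $O(|\ln\varepsilon|)$. His examples use blobs much smaller than $\varepsilon$. We determine the exit time. For the Euler equations, with blobs of size $\varepsilon$ and arbitrary shape and with $\beta<1/2$, the smallest exit time is asymptotic to $\frac{1-\beta}{\lambda}|\ln\varepsilon|$, where $\lambda$ is the top Lyapunov exponent of the point-vortex motion. For unstable equilibria and relatively periodic motions we compute it up to a bounded error. For spectrally stable ones it is at least $c|\ln\varepsilon|^2$. Corresponding results hold for the gSQG equations with nearly radial blobs. The main step shows that separated Euler vortices of arbitrary shape stay concentrated for a time $c|\ln\varepsilon|^2$.

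## 1. Setting and previous results

### 1.1 The equations

Let $\alpha\in[1,2)$ and $\sigma=\alpha-1$. Either $\Omega=\mathbb R^2$, or $\alpha=1$ and $\Omega$ is a smooth, bounded, simply connected domain. Put $g(s)=-\ln s$ if $\alpha=1$, and $g(s)=s^{-\sigma}/\sigma$ otherwise. We consider
$$\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\!\int G(\cdot,y)\,\omega(y)\,dy,\qquad G(x,y)=-C_\alpha\, g(|x-y|)+\gamma(x,y).$$
Here $C_\alpha>0$ and $C_1=1/2\pi$. The smooth symmetric function $\gamma$ is the regular part of the Dirichlet Green function, and $\gamma=0$ in the plane. The case $\alpha=1$ is Euler and the case $\alpha>1$ is gSQG. The singular part of the Biot–Savart kernel is $K(z)=C_\alpha z^\perp/|z|^{\alpha+1}$.

Fix nonzero intensities $a_1,\dots,a_N$. We write $\omega=\sum a_i\mu_i$, where the *blobs* $\mu_i(t)$ are probability densities with bounded, compactly supported initial values $\mu_i^0$.

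For Euler, *solution* means the Yudovich solution, with the blobs transported by its flow. For gSQG, it means any weakly continuous family of blobs, with supports bounded locally in time, such that $\partial_t\mu_i+\operatorname{div}(u\mu_i)=0$ in distributions and
$$\int(\mu_i(t)-s)_+\,dx\le\int(\mu_i^0-s)_+\,dx\qquad\text{for all }s,t\ge0.\tag{1}$$
Yudovich solutions and classical solutions satisfy (1) with equality. For patch data, (1) is just the maximum principle. Global solutions exist (§3.1), and we do not assume that they are unique.

Set $G_{ij}=G$ for $i\ne j$ and $G_{ii}=\gamma$. The point-vortex system for $Z=(z_1,\dots,z_N)$ is $\dot Z=f(Z)$, where
$$f_i(Z)=V_i(z_i,Z),\qquad V_i(x,Z)=\sum_j a_j\nabla_x^\perp G_{ij}(x,z_j).$$
The function $H(Z)=\sum_{i,j}a_ia_jG_{ij}(z_i,z_j)$ satisfies $\nabla^\perp_{z_i}H=2a_if_i$. Hence $\nabla H\cdot f=0$ and $\operatorname{div}f=0$.

We write $|Z|=\max_i|z_i|$, and $D(x,r)$ for a closed disc. The separation $\operatorname{sep}Z$ is the minimum of the numbers $|z_i-z_j|$, $i\neq j$, and $\operatorname{dist}(z_i,\mathbb R^2\setminus\Omega)$.

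Fix $M\ge2$ and $\nu\ge2$. A datum is *$\varepsilon$-concentrated at $Z(0)$* if
$$\operatorname{supp}\mu_i^0\subset D(z_i(0),\varepsilon),\qquad \mu_i^0\le M\varepsilon^{-\nu}.$$
The natural scaling is $\nu=2$. Given a point-vortex solution $Z(t)$, the exit times are
$$\tau(r)=\sup\Big\{t:\ \operatorname{supp}\omega(s)\subset\bigcup_iD(z_i(s),r)\ \text{ for all }s\le t\Big\},\qquad\tau_{\varepsilon,\beta}=\tau(\varepsilon^\beta).$$
Throughout,
$$L=|\ln\varepsilon|,\qquad\beta_\alpha=\frac{4-2\alpha}{5-\alpha},\qquad\kappa=\frac{4-2\alpha}{1+\alpha}.$$
For Euler, $\beta_\alpha=1/2$ and $\kappa=1$.

### 1.2 Previous results

**Lower bounds.** For $\beta<\beta_\alpha$ one has $\tau_{\varepsilon,\beta}\ge\xi_0L$ with some small $\xi_0>0$. This is due to Buttà and Marchioro [1] for Euler, and to Cavallaro, Garra and Marchioro [4] for gSQG. Power-law bounds are known near special configurations [1, 6, 7].

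**Upper bounds.** Donati [5] considered the equilibrium
$$z_1=(-1,0),\quad z_2=(1,0),\quad z_3=0,\qquad(a_1,a_2,a_3)=(1,1,-2^{-\alpha}).\tag{2}$$
Its only nonzero eigenvalues are the simple eigenvalues $\pm\lambda_0$, with $\lambda_0=C_\alpha(2-2^{-\alpha})\sqrt\alpha$. He found $\nu$ and $\beta_0<\beta_\alpha$ such that, for $\beta\in(\beta_0,1)$ and $\xi_1>(1-\beta)/\lambda_0$, some data satisfy $\tau_{\varepsilon,\beta}\le\xi_1L$. His blobs have radius of order $\varepsilon^{\nu/2}$, and his explicit condition for (2) requires $\nu>4$. He obtains $\nu=4$ for seven vortices when $\alpha$ is near 1, and for one vortex in a specially constructed domain.

**Concentration for longer times.** Buttà and Marchioro suggested that the fast rotation of a blob should keep it concentrated beyond times of order $L$. Meyer [9] proved this for Euler with $\nu=2$, on algebraic time scales, for nearly radial blobs. His hypothesis is that the energy defect $\mathcal D$ defined below is $O(\varepsilon^q)$ with $q>2/3$. Cao and Wang [3] control, for all time, most of the circulation (but not the support) of one nearly radial vortex or an opposite-sign pair near a strict minimum of the Kirchhoff–Routh function.

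To my knowledge, no lower bound matching Donati's constant was known. Nor was concentration beyond times of order $L$ known for general blobs in a general configuration.

## 2. Results

From now on, $\nu=2$ when $\alpha>1$.

### 2.1 The data

Let $E(\mu)=\iint g(|x-y|)\mu(x)\mu(y)\,dx\,dy$, and let $\mu^*$ be the symmetric decreasing rearrangement of $\mu$. Define the *defect* of a datum and an associated time by
$$\mathcal D=\varepsilon^\sigma\max_i\big(E(\mu_i^{0*})-E(\mu_i^0)\big)\ge0,\qquad
\Lambda=\begin{cases}L^2/\mathcal D,&\alpha=1,\\ \mathcal D^{-\kappa},&\alpha>1.\end{cases}$$
If each blob is radially nonincreasing about some point, then $\Lambda=\infty$.

For Euler, **every** $\varepsilon$-concentrated datum satisfies
$$\mathcal D\le\tfrac12\ln(4\pi eM)+\tfrac{\nu-2}{2}L.\tag{3}$$
Indeed, $E(\mu_i^0)\ge-\ln(2\varepsilon)$. The bathtub principle gives $E(\mu_i^{0*})\le\frac12-\ln\varrho$, where $\pi\varrho^2M\varepsilon^{-\nu}=1$. In particular, $\Lambda\ge cL^2$ for all Euler data with $\nu=2$.

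### 2.2 The point-vortex motions

Let $Z(t)$, $t\ge0$, be a point-vortex solution with $\inf_t\operatorname{sep}Z(t)>0$. Let $U(t,s)$ be the propagator of $\dot\xi=Df(Z(t))\xi$. We call $Z$ *regular with exponent $\lambda$* if $t^{-1}\ln\|U(t,0)\|\to\lambda$ and, for every $\zeta>0$,
$$\|U(t,s)\|\le C_\zeta e^{\lambda(t-s)+\zeta t}\qquad(0\le s\le t).\tag{4}$$
Since $\det U=1$, we have $\lambda\ge0$. There are two main classes of examples.

*Relatively periodic motions.* These are motions for which $Z(t+T_0)$ is the image of $Z(t)$ under a fixed rotation or translation preserving $\Omega$. They include equilibria, rigidly moving configurations and periodic orbits. If $\mathsf R$ is the linear part of this map and $W=\mathsf R^{-1}U(T_0,0)$, then $U(nT_0,jT_0)=\mathsf R^nW^{n-j}\mathsf R^{-j}$. The Jordan form of $W$ gives
$$C^{-1}w(t-s)\le\|U(t,s)\|\le Cw(t-s),\qquad w(t)=(1+t)^me^{\lambda t}.\tag{5}$$
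Here $e^{\lambda T_0}$ is the spectral radius of $W$, and $m+1$ is the size of the largest Jordan block with an eigenvalue of that modulus. For an equilibrium, $\lambda$ is the largest real part of an eigenvalue of $Df$. For regular motions that are not relatively periodic, we set $m=0$.

*Almost every motion of vortices of one sign in the plane.* Conservation of $H$ and $\sum a_i|z_i|^2$ exhausts the phase space by compact invariant sets, and the flow preserves Lebesgue measure. By Oseledets' theorem [11], for almost every $Z(0)$ there is a basis $(v_j)$ such that $t^{-1}\ln|U(t,0)v_j|\to\lambda_j$ and $\sum\lambda_j=0$. By Cramer's rule, the basis dual to $(U(s,0)v_j)$ has norms at most $e^{-\lambda_js+o(s)}$. This gives (4) with $\lambda=\max\lambda_j$.

### 2.3 Statements

**Theorem 1 (sharp exit time).** *Let $Z$ be regular with $\lambda>0$, let $\beta,\theta\in(0,1)$, and put*
$$T_{\varepsilon,\beta}=\frac{1-\beta}{\lambda}L-\frac m\lambda\ln L.$$
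*There are $\delta>0$ and numbers $\Delta_\varepsilon=o(L)$, with $\Delta_\varepsilon=O(1)$ if $Z$ is relatively periodic, such that the following holds for all small $\varepsilon$. Consider any datum that is $\varepsilon$-concentrated at $Z(0)$ and has $\Lambda\ge L/\delta$.*

*(a) If $\beta<\beta_\alpha$, every solution satisfies $\tau_{\varepsilon,\beta}\ge T_{\varepsilon,\beta}-\Delta_\varepsilon$.*

*(b) Suppose that $\operatorname{supp}\mu_i^0\subset D(z_i(0),\varepsilon/2)$ for all $i$. Translate the $i$-th blob by $\varepsilon v_i/2$, where $v\in(\mathbb R^2)^N$ and $|v|\le1$. For all $v$ outside a set of relative measure at most $\theta$, every solution with the translated datum satisfies $\tau_{\varepsilon,\beta}\le T_{\varepsilon,\beta}+\Delta_\varepsilon$.*

*If $Z$ is relatively periodic, (b) also holds for $\beta=0$, with $\tau_{\varepsilon,0}$ replaced by $\tau(r_0)$ for a small $r_0>0$ independent of $\varepsilon$.*

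By (3), for Euler the condition $\Lambda\ge L/\delta$ holds automatically when $\nu=2$, and also when $\nu>2$ is close enough to 2.

**Theorem 2 (zero exponent).** *Let $Z$ be regular with $\lambda=0$, and let $0<\beta<\beta_\alpha$. Consider solutions whose data are $\varepsilon$-concentrated at $Z(0)$.*

*(a) For every $A>0$ there is $\delta>0$ such that, for small $\varepsilon$, $\Lambda\ge L/\delta$ implies $\tau_{\varepsilon,\beta}\ge AL$.*

*(b) If $Z$ is relatively periodic, there are $c,\eta>0$ such that $1+\tau_{\varepsilon,\beta}\ge\min(\varepsilon^{-\eta},c\Lambda)$ for small $\varepsilon$.*

Combining these theorems with (3) gives the following.

**Corollary.** *Consider the Euler equations with $\nu=2$ and $0<\beta<1/2$. Let $Z$ be regular, and let $\tau^{\min}_{\varepsilon,\beta}$ be the infimum of $\tau_{\varepsilon,\beta}$ over all data that are $\varepsilon$-concentrated at $Z(0)$. Then*
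$$\lim_{\varepsilon\to0}\frac{\tau^{\min}_{\varepsilon,\beta}}{|\ln\varepsilon|}=\frac{1-\beta}{\lambda}\in(0,\infty].$$
*If $Z$ is relatively periodic, then $\tau^{\min}_{\varepsilon,\beta}=T_{\varepsilon,\beta}+O(1)$ when $\lambda>0$, and $\tau^{\min}_{\varepsilon,\beta}\ge c|\ln\varepsilon|^2$ when $\lambda=0$.*

Both theorems rest on a concentration estimate that needs no stability assumption. Define
$$B_i=\int x\,\mu_i\,dx,\qquad B=(B_1,\dots,B_N),\qquad I=\sum_i\int|x-B_i|^2\mu_i\,dx.$$

**Theorem 3 (concentration).** *Let $b>0$ and $0<\beta<\beta_\alpha$. For every sufficiently small $\eta>0$ there are $c,C,\varepsilon_0>0$ with the following property. Take a solution with $\varepsilon$-concentrated datum, where $\varepsilon<\varepsilon_0$. Suppose that*
$$1+T\le\min(\varepsilon^{-\eta},c\Lambda)\qquad\text{and}\qquad\operatorname{sep}B(t)\ge b\ \text{ on }[0,T].$$
*Then, on $[0,T]$,*
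$$\operatorname{supp}\mu_i(t)\subset D(B_i(t),\varepsilon^\beta),\qquad I\le\varepsilon^{2-4\eta},\qquad|\dot B-f(B)|\le CI.$$

For Euler with $\nu=2$, this reaches times of order $L^2$ for blobs of any shape. For every $\alpha$, it reaches a negative power of $\varepsilon$ when $\mathcal D\le\varepsilon^q$ for some $q>0$.

### 2.4 Examples and scope

1. For Donati's configuration (2), apply Theorem 1(b) to radially nonincreasing blobs. It gives $\tau_{\varepsilon,\beta}\le\frac{1-\beta}{\lambda_0}L+O(1)$ with $\nu=2$, for every $\beta\in(0,1)$ and every $\alpha\in[1,2)$. For Euler with $\nu=2$ and $\beta<1/2$,
$$\tau^{\min}_{\varepsilon,\beta}=\tfrac{4\pi}{3}(1-\beta)|\ln\varepsilon|+O(1).$$
The strain rate at the middle vortex is $1/\pi>\lambda_0=3/(4\pi)$, so the usual Gronwall bound on the blob size cannot give this lower bound.

2. Place one Euler vortex at a critical point of the Robin function $\gamma(x,x)$, and let $d$ be the Hessian determinant there. If $d<0$, the Corollary applies with $\lambda=\frac{|a_1|}2\sqrt{-d}$ and $m=0$. If $d\ge0$, it gives $\tau^{\min}_{\varepsilon,\beta}\ge cL^2$.

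3. For two point vortices in the plane, $z_1-z_2$ rotates at a rate depending only on its length, so $U$ grows at most polynomially. Euler blobs of any shape with $\nu=2$ therefore follow them for a time $cL^2$.

The lower bounds keep the restriction $\beta<\beta_\alpha$ of [1, 4]. For Euler, this corresponds by scaling to the best known bound $O(t^{1/4})$ for the radius of one isolated blob [2, 8]. I do not treat arbitrary shapes for gSQG, or for Euler with large $\nu$. The exponent $\eta$ is not optimized, and I do not claim to improve Meyer's time scales under his hypothesis.

**Method.** Three ingredients come from earlier work:

- the use of energy to bound the mass far from the core (Turkington [12], and Meyer [9] for the form used here);
- a distance corrected for the external strain (for Euler, our $h_i$ is a truncation of the square of Meyer's modified distance);
- the high-moment method of Iftimie, Sideris and Gamblin [8].

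The new point is Lemma 5(b). For Euler, it bounds the self-interaction error in the corrected *second* moment by the square of the *first* absolute moment. Energy conservation makes this square at most $CI/L+C\varepsilon^{2-2\eta}$ when $\nu=2$, whatever the shape. The exponential growth rate of $I$ thus drops from $O(1)$ to $O(1/L)$.

## 3. Preliminaries

### 3.1 Basic properties of solutions

For $0\le s<2$ and $\varphi\ge0$, splitting the integral at the radius $(\|\varphi\|_1/\|\varphi\|_\infty)^{1/2}$ gives
$$\int|z-y|^{-s}\varphi(y)\,dy\le C_s\|\varphi\|_\infty^{s/2}\|\varphi\|_1^{1-s/2}.\tag{6}$$
By (1), $\|\mu_i(t)\|_\infty\le\|\mu_i^0\|_\infty$. Hence $u$ is bounded and continuous, and for every $C^1$ function $\varphi(x,t)$,
$$\frac d{dt}\int\varphi\,\mu_i\,dx=\int(\partial_t\varphi+u\cdot\nabla\varphi)\,\mu_i\,dx.\tag{7}$$

Fix a nondecreasing $C^1$ function $\chi$ that vanishes exactly on $(-\infty,0]$. Suppose $\operatorname{supp}\mu_i(t_0)\subset D(x_0,\rho)$. Apply (7) to $\chi(|x-x_0|-\rho-\|u\|_\infty|t-t_0|)$ on either side of $t_0$. This gives $\operatorname{supp}\mu_i(t)\subset D(x_0,\rho+\|u\|_\infty|t-t_0|)$. Consequently
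$$R(t)=\max_i\max\{|x-B_i(t)|:\ x\in\operatorname{supp}\mu_i(t)\}$$
is continuous.

The energy $\iint G\,\omega\,\omega$ is conserved. For Euler this is classical. For gSQG, let $G_n$ be radial mollifications of the convolution kernel $G$. Then
$$\frac d{dt}\iint G_n\,\omega\,\omega=2\int\omega\,u\cdot\nabla(G_n*\omega).$$
Since $G_n\to G$ in $W^{1,1}_{\rm loc}$, the right side tends to $2\int\omega\,u\cdot\nabla(G*\omega)=0$, locally uniformly in time.

To construct global gSQG solutions, solve the equation with $G_n$ in place of $G$. The resulting blobs are rearrangements of the $\mu_i^0$, and the velocities are uniformly bounded by (6). Along a subsequence, the blobs converge weak-$*$ in $L^\infty$, locally uniformly in time. Since $K\in L^1_{\rm loc}$, the velocities converge pointwise and boundedly. So the equation passes to the limit, and (1) follows by convexity.

### 3.2 The energy controls distant pairs

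Let $P_i(\rho,t)=\iint_{|x-y|>\rho}\mu_i(x,t)\mu_i(y,t)\,dx\,dy$.

**Lemma 4.** *For an $\varepsilon$-concentrated datum and $\rho>2\varepsilon$,*
$$\big(g(2\varepsilon)-g(\rho)\big)P_i(\rho,t)\le E(\mu_i^{0*})-E(\mu_i(t)).$$

*Proof.* Write $\mu=\mu_i(t)$, $\bar\mu=\mu_i^{0*}$ and $g=g(2\varepsilon)+g_+-g_-$, where $g_\pm=(g-g(2\varepsilon))_\pm$.

For a disc $D$ centred at $0$ we have $\int_D\mu^*=\min_{s\ge0}\big(s|D|+\int(\mu-s)_+\big)$. So (1) gives $\int_D\mu^*\le\int_D\bar\mu$. It follows that $\int\varphi\mu^*\le\int\varphi\bar\mu$ for every radially nonincreasing $\varphi\ge0$.

Use the Riesz rearrangement inequality [10, Theorem 3.7], and then this fact with $\varphi=g_+*\mu^*$ and $\varphi=g_+*\bar\mu$. We get
$$\iint g_+\mu\,\mu\le\iint g_+\mu^*\mu^*\le\iint g_+\bar\mu\,\bar\mu.$$
Also $\iint g_-\bar\mu\,\bar\mu=0$, because $\operatorname{supp}\bar\mu\subset D(0,\varepsilon)$. Therefore $E(\bar\mu)-E(\mu)\ge\iint g_-\mu\,\mu\ge g_-(\rho)P_i(\rho,t)$. ∎

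### 3.3 Comparing a blob with a point vortex

Let $\mu$ be a bounded probability density supported in $D(0,r)$, with $\int z\,\mu\,dz=0$. Put
$$\mathcal M_p=\int|z|^p\mu\,dz,\qquad\mathcal N[\psi]=\int(K*\mu-K)\cdot\nabla\psi\;\mu\,dz,\qquad k=\frac{4+2\sigma}{4-\sigma}\in[1,2).$$
Note that $k(2-\sigma/2)=2+\sigma$ and $2/k-1=\kappa$. For Euler, $k=1$.

**Lemma 5.** *(a) $\mathcal N[|z|^2]=0$.*

*Now let $\psi\in C^2(D(0,r))$ satisfy $|\nabla\psi|\le|z|^{p-1}$ and $|\nabla^2\psi|\le|z|^{p-2}$.*

*(b) If $p=4+\sigma$ and $d=\mathcal M_k^{1/k}$, then*
$$|\mathcal N[\psi]|\le C\big(d^2+\|\mu\|_\infty^{\sigma/2}d^{2+\sigma}\big).$$

*(c) If $p\ge6$, then*
$$|\mathcal N[\psi]|\le C\big(\mathcal M_2\mathcal M_{p-4-\sigma}+\|\mu\|_\infty^{\sigma/2}\mathcal M_2^{1-\sigma/2}\mathcal M_{p-4+\sigma}\big).$$

*The constants depend only on $\alpha$ and $p$.*

*Proof.* Since $K$ is odd, $\mathcal N[\psi]=\frac12\iint\Sigma(z,y)\mu(z)\mu(y)\,dz\,dy$, where
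$$\Sigma=K(z-y)\cdot\big(\nabla\psi(z)-\nabla\psi(y)\big)-K(z)\cdot\nabla\psi(z)-K(y)\cdot\nabla\psi(y).$$
Part (a) follows from $K(z)\cdot z=0$. Since $\mu$ is centred, we may also replace $\Sigma$ by
$$\Sigma'=\Sigma+(DK(z)y)\cdot\nabla\psi(z)+(DK(y)z)\cdot\nabla\psi(y).$$
We use $\Sigma$ for (b) and $\Sigma'$ for (c). Both are symmetric, so it suffices to consider $0<|y|\le|z|$.

*The region $|y|\le|z|/2$.* In case (b),
$$\Sigma=[K(z-y)-K(z)]\cdot\nabla\psi(z)-[K(z-y)+K(y)]\cdot\nabla\psi(y).$$
Since $p-1=\alpha+2$, this gives $|\Sigma|\le C|y||z|+C|y|^2\le C|y||z|$. The contribution of this region is at most $C\mathcal M_1^2\le Cd^2$.

In case (c),
$$\Sigma'=[K(z-y)-K(z)+DK(z)y]\cdot\nabla\psi(z)-[K(z-y)+K(y)-DK(y)z]\cdot\nabla\psi(y).$$
Since $p\ge\alpha+4$, Taylor's formula gives
$$|\Sigma'|\le C|y|^2|z|^{p-\alpha-3}+C|z||y|^{p-\alpha-2}\le C|y|^2|z|^{p-4-\sigma}.$$
The contribution is at most $C\mathcal M_2\mathcal M_{p-4-\sigma}$.

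*The region $|z|/2<|y|\le|z|$.* Here $|\nabla\psi(z)-\nabla\psi(y)|\le|z|^{p-2}|z-y|$ and $|z-y|\le2|z|$. So both kernels are bounded by $C|z|^{p-2}|z-y|^{-\sigma}$. By (6) and Markov's inequality, for $j\in\{k,2\}$ the contribution is at most
$$C\|\mu\|_\infty^{\sigma/2}\int|z|^{p-2}\Big(\frac{\mathcal M_j}{|z|^j}\Big)^{1-\sigma/2}\mu(z)\,dz.$$
In case (b) take $j=k$, and the integral equals $\mathcal M_k^{2-\sigma/2}=d^{2+\sigma}$. In case (c) take $j=2$, and it equals $\mathcal M_2^{1-\sigma/2}\mathcal M_{p-4+\sigma}$. ∎

## 4. Proof of Theorem 3

Put
$$\bar\beta=\tfrac12(\beta+\beta_\alpha),\qquad r=\varepsilon^\beta,\qquad\bar r=\varepsilon^{\bar\beta},$$
and fix $0<\eta<\min\big(\kappa\beta,\frac12(\beta_\alpha-\bar\beta)\big)$. We have $(4-\sigma)\beta_\alpha=2-2\sigma$ and $(4+\sigma)\beta_\alpha\le2$. Since $1+T\le\varepsilon^{-\eta}$, it follows that
$$(1+T)\Big(r^\kappa+\varepsilon^{2-4\eta}\bar r^{-4-\sigma}+\varepsilon^{2-2\sigma-4\eta}\bar r^{-4+\sigma}\Big)\le\varepsilon^{\kappa\beta-\eta}+2\varepsilon^{3(\beta_\alpha-\bar\beta)-5\eta}\longrightarrow0.\tag{8}$$
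In particular $r(1+T)\to0$, because $\kappa\le1$.

Constants $C$ may depend on $\alpha,\Omega,(a_i),M,\nu,b,\beta,\eta$. They do not depend on $c$, $\varepsilon$ or the solution. Since $\sigma=0$ or $\nu=2$, we have $\|\mu_i\|_\infty^{\sigma/2}\le C\varepsilon^{-\sigma}$.

Initially $R(0)\le2\varepsilon<r$. Let $T_1\le T$ be maximal such that $R\le r$ on $[0,T_1]$. We prove the asserted estimates on $[0,T_1]$, together with $R\le r/\sqrt2$. Continuity of $R$ then forces $T_1=T$.

Write $\tilde\mu_i(z,t)=\mu_i(B_i(t)+z,t)$ for the centred blobs, and $\mathcal N_i$, $d_i$ for the corresponding quantities in Lemma 5.

### Step 1. The centres

On $D(B_i,r)$ we have $u=a_iK*\mu_i+F_i$, where
$$F_i(x,t)=\sum_ja_j\int\nabla_x^\perp G_{ij}(x,y)\,\mu_j(y,t)\,dy.$$
By separation, the derivatives of $G_{ij}$ of each fixed positive order are uniformly bounded on $D(B_i,r)\times D(B_j,r)$. In a Taylor expansion about a centre of mass, the linear term integrates to zero. Thus $F_i(x,t)=V_i(x,B)+O(I)$. Since $K$ is odd, a second expansion gives
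$$\dot B_i=\int F_i\,\mu_i\,dx=f_i(B)+O(I).\tag{9}$$
This is the third assertion of the theorem.

Let $A_i(t)=D_xV_i(B_i,B)$. This matrix is trace-free and $C^1$ in time, and $|A_i|+|\dot A_i|\le C$. For $|z|\le r$,
$$F_i(B_i+z,t)-\dot B_i=A_iz+O(|z|^2+I).\tag{10}$$

### Step 2. The energy

The same expansion gives
$$\iint G\,\omega\,\omega=-C_\alpha\sum_ia_i^2E(\mu_i)+H(B)+O(I).$$
By (9) and $\nabla H\cdot f=0$, we have $|\frac d{dt}H(B)|\le CI\le Cr^2$. Energy conservation therefore yields
$$\sum_ia_i^2\big(E(\mu_i^{0*})-E(\mu_i(t))\big)\le C\varepsilon^{-\sigma}\mathcal D+Cr^2(1+T)\le C(\varepsilon^{-\sigma}\mathcal D+r).$$
By Lemma 4 each summand is nonnegative, and for $\rho>2\varepsilon$,
$$P_i(\rho,t)\le C\,\frac{\varepsilon^{-\sigma}\mathcal D+r}{g(2\varepsilon)-g(\rho)}.\tag{11}$$
The inequalities of Jensen, Minkowski and Hölder give
$$d_i\le\Big(\iint|x-y|^k\mu_i(x)\mu_i(y)\Big)^{1/k}\le\rho+P_i^{1/k-1/2}(2I)^{1/2}.$$
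Hence
$$d_i^2\le2\rho^2+4P_i(\rho,t)^\kappa I.\tag{12}$$

### Step 3. A corrected squared distance

Let $\partial_\vartheta=z^\perp\cdot\nabla$ be the angular derivative, so that $K\cdot\nabla=C_\alpha|z|^{-\alpha-1}\partial_\vartheta$. Since $A_i$ is trace-free, the form $S_i=2z\cdot A_iz$ is a linear combination of $|z|^2\cos2\vartheta$ and $|z|^2\sin2\vartheta$. Thus $\partial_\vartheta^2S_i=-4S_i$. Define
$$\phi_i=\frac{|z|^{\alpha+1}}{4a_iC_\alpha}\,\partial_\vartheta S_i,\qquad h_i(z,t)=|z|^2+\phi_i(z,t).$$
Then
$$a_iK\cdot\nabla h_i=-2z\cdot A_iz.\tag{13}$$
The function $\phi_i$ is homogeneous of degree $4+\sigma$. It satisfies $|\nabla^j\phi_i|\le C|z|^{4+\sigma-j}$ for $j\le2$, and $|\partial_t\phi_i|\le C|z|^{4+\sigma}$. For small $\varepsilon$ and $|z|\le r$, therefore,
$$\tfrac12|z|^2\le h_i\le2|z|^2,\qquad|\nabla h_i|\le C|z|,\qquad|\nabla^2h_i|\le C.\tag{14}$$

For $z=x-B_i(t)$ with $0<|z|\le r$, we can write
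$$(\partial_t+u\cdot\nabla_x)\big[h_i(x-B_i(t),t)\big]=e_i+a_i(K*\tilde\mu_i-K)\cdot\nabla h_i,\tag{15}$$
where
$$e_i=\partial_t\phi_i+\big(a_iK(z)+F_i(B_i+z,t)-\dot B_i\big)\cdot\nabla h_i.$$
By (10) and (13), the terms quadratic in $z$ cancel. What remains satisfies
$$|e_i|\le C\big(|z|^3+I|z|\big).\tag{16}$$

### Step 4. The second moment

Let $J=\sum_i\int h_i\tilde\mu_i\,dz$. Then $I/2\le J\le2I$, and $I(0)\le N\varepsilon^2$. By Lemma 5(a), $\mathcal N_i[h_i]=\mathcal N_i[\phi_i]$. So (7), (15), (16) and Lemma 5(b) give
$$\dot J\le CrJ+C\sum_i\big(d_i^2+\varepsilon^{-\sigma}d_i^{2+\sigma}\big).\tag{17}$$

*The case $\alpha=1$.* Take $\rho=\varepsilon^{1-\eta}$, so that $g(2\varepsilon)-g(\rho)\ge\eta L/2$. By (11), (12) and (17),
$$\dot J\le C\varepsilon^{2-2\eta}+C\Big(r+\frac{\mathcal D}{L}\Big)J.$$
We have $rT\le1$ and $\mathcal DT/L\le cL$. Gronwall's inequality gives $J\le C\varepsilon^{2-3\eta}e^{CcL}$. Choose $c$ so that $Cc\le\eta/2$.

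*The case $\alpha>1$.* Take $\rho=4\varepsilon$ and put $\Pi=(\mathcal D+r)^\kappa$. By (11) and (12), $d_i^2\le C(\varepsilon^2+\Pi I)$. By (8) and $1+T\le c\mathcal D^{-\kappa}$, we have $\Pi(1+T)\le2c$ for small $\varepsilon$.

As long as $\Pi I\le\varepsilon^2$, inequality (17) reads $\dot J\le CrJ+C\varepsilon^2$. This gives $I\le C'\varepsilon^2(1+t)$ for some $C'\ge N$, and hence $\Pi I\le2cC'\varepsilon^2$. Choose $c\le1/(4C')$. Then $\Pi I\le\varepsilon^2/2$ holds initially and, by continuity, on all of $[0,T_1]$.

In both cases, for small $\varepsilon$,
$$I\le\varepsilon^{2-4\eta}\qquad\text{on }[0,T_1].\tag{18}$$

### Step 5. High moments

Fix $i$ and an even integer $p\ge6$. Let $Y=\int h_i^{p/2}\tilde\mu_i\,dz$, and let $\mathcal M_j$ denote the moments of $\tilde\mu_i$. By (14), $Y$ is comparable to $\mathcal M_p$, and Lemma 5(c) applies to a constant multiple of $h_i^{p/2}$. Using (15), (16) and $\mathcal M_{p-1}\le\mathcal M_{p-4-\sigma}$, we find
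$$\dot Y\le C_p\big(r\mathcal M_p+I\mathcal M_{p-4-\sigma}+\varepsilon^{-\sigma}I^{1-\sigma/2}\mathcal M_{p-4+\sigma}\big).$$
For $0\le j\le p$ we have $\mathcal M_{p-j}\le\bar r^{-j}(\mathcal M_p+\bar r^p)$. Together with (18), this gives
$$\dot Y\le C_p\big(r+\varepsilon^{2-4\eta}\bar r^{-4-\sigma}+\varepsilon^{2-2\sigma-4\eta}\bar r^{-4+\sigma}\big)(Y+\bar r^p).$$
Since $Y(0)\le C_p\varepsilon^p$, (8) and Gronwall's inequality give $Y\le C_p\bar r^p$. Hence
$$\int_{|y|>r/8}\tilde\mu_i\,dy\le C_p\,\varepsilon^{p(\bar\beta-\beta)}.$$
Now use (6) with $s=\alpha$ and $\|\mu_i\|_\infty\le M\varepsilon^{-\nu}$. Fixing $p$ large enough, we obtain for small $\varepsilon$
$$\sup_z\int_{|y|>r/8}|K(z-y)|\,\tilde\mu_i(y)\,dy\le\varepsilon^2.\tag{19}$$

### Step 6. The support

Let $r/4\le|z|\le r$. Since $\tilde\mu_i$ is centred,
$$(K*\tilde\mu_i-K)(z)=\int\big[K(z-y)-K(z)+DK(z)y\big]\tilde\mu_i(y)\,dy.$$
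For $|y|\le r/8$, the bracket is bounded by $C|y|^2r^{-\alpha-2}$, by Taylor's formula. For $|y|>r/8$, its last two terms obey the same bound, and the first is controlled by (19). Hence $|K*\tilde\mu_i-K|\le C\varepsilon^{2-4\eta}r^{-\alpha-2}$ on this annulus.

On the annulus, the right side of (15) is therefore at most
$$\upsilon:=Cr^2\big(r+\varepsilon^{2-4\eta}r^{-4-\sigma}\big).$$
By (8) and $\bar r\le r$, we have $\upsilon T\le r^2/8$ for small $\varepsilon$.

Consider
$$X(t)=\int\chi\big(h_i(z,t)-r^2/8-\upsilon t\big)\,\tilde\mu_i(z,t)\,dz\ \ge0.$$
We have $X(0)=0$, since $h_i\le8\varepsilon^2$ on the initial support. At points of the support where the factor $\chi'$ is nonzero, $h_i\ge r^2/8$, so $r/4\le|z|\le r$ by (14). Thus (7) gives $\dot X\le0$, and $X\equiv0$.

It follows that $h_i\le r^2/4$ on $\operatorname{supp}\tilde\mu_i(t)$. By (14), $R\le r/\sqrt2$ on $[0,T_1]$. Hence $T_1=T$, and Theorem 3 is proved. ∎

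## 5. Proofs of Theorems 1 and 2

Choose $b>0$ with $\operatorname{sep}Z(t)\ge2b$ for all $t$. Choose $\beta'\in(0,\beta_\alpha)$, with $\beta'>\beta$ if $\beta<\beta_\alpha$. We apply Theorem 3 with the exponent $\beta'$ and a small $\eta\le1/8$, and let $c$ be the resulting constant.

Put $\xi=B-Z$, so that $|\xi(0)|\le\varepsilon$. Suppose that $1+t\le\min(\varepsilon^{-\eta},c\Lambda)$ and $|\xi|\le b/2$ on $[0,t]$. Then the segment from $Z$ to $B$ has separation at least $b$. Theorem 3 and Taylor's formula give $\dot\xi=Df(Z)\xi+O(|\xi|^2+\varepsilon^{3/2})$, and so
$$|\xi(t)-U(t,0)\xi(0)|\le C\int_0^t\|U(t,s)\|\big(|\xi(s)|^2+\varepsilon^{3/2}\big)\,ds.\tag{20}$$

Under the same conditions, each blob lies in $D(B_i,\varepsilon^{\beta'})$. So the blobs have disjoint supports, and the $i$-th does not meet $D(z_j,b)$ for $j\ne i$. Moreover, $B_i$ lies in the convex hull of $\operatorname{supp}\mu_i$. For $r\le b$ we conclude that
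$$\operatorname{supp}\omega(t)\subset\bigcup_iD(z_i(t),r)\quad\begin{cases}\text{holds if }|\xi(t)|+\varepsilon^{\beta'}\le r,\\ \text{fails if }|\xi(t)|>r.\end{cases}\tag{21}$$

### Proof of Theorem 1

Let $T=2L/\lambda$ and $\delta=c\lambda/3$. Then $1+T\le\min(\varepsilon^{-\eta},c\Lambda)$ for small $\varepsilon$. With $w$ as in (5), there is $Q=Q_\varepsilon\ge1$ such that
$$\|U(t,s)\|\le Qw(t-s),\qquad\|U(t,0)\|\ge w(t)/Q\qquad(0\le s\le t\le T).$$
By regularity we can take $\ln Q=o(L)$. If $Z$ is relatively periodic, we can take $Q$ constant.

Let $r=\varepsilon^\beta$, and let $\theta'\in(0,1)$ be a constant, depending only on $N$ and $\theta$, to be fixed below. Define $t_-<t_+$ by
$$\varepsilon w(t_-)=\frac r{4Q},\qquad\varepsilon w(t_+)=\frac{4Qr}{\theta'}.$$
Taking logarithms gives
$$t_\pm=T_{\varepsilon,\beta}+O(1+\ln Q).$$
In particular $0<t_-<t_+\le T$ for small $\varepsilon$. We set $\Delta_\varepsilon=\max_\pm|t_\pm-T_{\varepsilon,\beta}|$.

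*The linear approximation holds up to $t_+$.* Suppose that $|\xi(s)|\le2Q\varepsilon w(s)$ on $[0,t]$, where $t\le t_+$. Then $|\xi|\le8Q^2r/\theta'\le b/2$ on this interval, so (20) applies. Since $w(s)\le w(t)e^{-\lambda(t-s)}$,
$$\int_0^tw(t-s)w(s)^2\,ds\le Cw(t)^2,\qquad\int_0^tw(s)\,ds\le\frac{w(t)}\lambda.$$
Hence, for small $\varepsilon$,
$$|\xi(t)-U(t,0)\xi(0)|\le C\varepsilon w(t)\Big(\frac{Q^4r}{\theta'}+Q\varepsilon^{1/2}\Big)\le\frac{\theta'}{2Q}\,\varepsilon w(t).\tag{22}$$
This implies $|\xi(t)|\le\frac32Q\varepsilon w(t)$. By continuity, the assumed bound and (22) hold on all of $[0,t_+]$.

*Part (a).* For $t\le t_-$ we have $|\xi(t)|\le r/2$. Also $\varepsilon^{\beta'}\le r/2$, since $\beta'>\beta$. By (21), $\tau(r)\ge t_-$.

*Part (b).* Translating the blobs does not change $\Lambda$, and the translated datum is $\varepsilon$-concentrated at $Z(0)$. It has $\xi(0)=\bar\xi+\varepsilon v/2$, with $\bar\xi$ independent of $v$.

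Write $U_+=U(t_+,0)$. Choose a linear functional $\ell$ of norm one such that $\ell'=\ell\circ U_+/\|U_+\|$ also has norm one. If $|U_+\xi(0)|<\theta'\varepsilon\|U_+\|$, then $v$ lies in the slab
$$|\ell'(v)+2\ell'(\bar\xi)/\varepsilon|<2\theta'.$$
This slab has relative measure at most $C_N\theta'$ in $\{|v|\le1\}$. Fix $\theta'$ with $C_N\theta'\le\theta$. For $v$ outside the slab, (22) gives
$$|\xi(t_+)|\ge\frac{\theta'}{2Q}\,\varepsilon w(t_+)=2r.$$
By (21), $\tau(r)\le t_+$.

Finally, when $Q$ is constant, the proof of (b) only needs $r$ to be smaller than a constant. It therefore applies to a small fixed $r=r_0$, for which $t_+=T_{\varepsilon,0}+O(1)$. ∎

### Proof of Theorem 2

Let $T\ge0$ satisfy $1+T\le\min(\varepsilon^{-\eta},c\Lambda)$, and put $Q=\sup_{0\le s\le t\le T}\|U(t,s)\|$. We claim that, for small $\varepsilon$,
$$(1+T)Q\le\varepsilon^{-1/4}\quad\Longrightarrow\quad\tau_{\varepsilon,\beta}\ge T.\tag{23}$$
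Indeed, as long as $|\xi|\le2\varepsilon^{3/4}$, (20) gives
$$|\xi|\le Q\varepsilon+CTQ\varepsilon^{3/2}\le\tfrac32\varepsilon^{3/4}.$$
By continuity this bound holds on $[0,T]$. Since $\beta<\beta'<1/2$, we have $|\xi|+\varepsilon^{\beta'}\le\varepsilon^\beta$ there, and (21) proves (23).

For (a), take $T=AL$ and $\delta=c/(A+1)$. By (4) with $\lambda=0$, we have $Q=\varepsilon^{-o(1)}$, so (23) applies.

For (b), choose $\eta<1/(4m+4)$ at the outset. We may assume that $\min(\varepsilon^{-\eta},c\Lambda)\ge1$, and we take $1+T$ equal to this minimum. By (5), $(1+T)Q\le C\varepsilon^{-(m+1)\eta}\le\varepsilon^{-1/4}$, so (23) applies again. ∎
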